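# Failure of Generic Piecewise Smoothness for $2\times2$ Systems of Hyperbolic Conservation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the generic regularity theorem of Schaeffer and Dafermos does not extend from scalar conservation laws to strictly hyperbolic $2\times2$ systems, even for small data. Suppose that the fast characteristic field has a simple inflection and is coupled to the slow field. We construct open sets of Schwartz data, of arbitrarily small total variation, whose admissible solutions are not smooth outside any finite family of curves $x=\gamma(t)$ in a fixed compact set. The mechanism is *sequential reflection*: a sonic shock overtakes a second shock of the same family, and a weak singularity bounces between them infinitely often before they merge. The speed of the leading shock is not Hölder continuous up to the collision, for any exponent. The results apply to nonlinear elasticity with stress $\sigma(v)=v+v^3$, to gases with a nonconvex pressure law, and to an open set of fluxes.

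**Keywords.** $2\times2$ systems of conservation laws, generic regularity, Schaeffer's theorem, sonic shocks, nonlinear elasticity.

**AMS subject classifications.** 35L65, 35L67, 35B65, 74J40.

## 1. Introduction

Smooth solutions of conservation laws develop singularities, and special data can produce infinitely many of them. For a scalar law with convex flux, or with one inflection point, a small perturbation of the data removes this pathology [14, 8]. This paper shows that for two coupled equations it can be stable.

Consider the Cauchy problem
$$U_t+F(U)_x=0,\qquad U(0,\cdot)=U_0,\tag{1.1}$$
where $F\in C^\infty(\mathbb R^2;\mathbb R^2)$ and $U_0$ belongs to the Schwartz space $\mathcal S$. We make three assumptions on $F$, all local to the origin.

**Assumption 1.1** (Strict hyperbolicity). The matrix $DF(0)$ has real eigenvalues $\lambda_1(0)<\lambda_2(0)$.

Near the origin there are then Riemann coordinates $U=U(w,z)$, with $U(0,0)=0$, in which $U_w$ and $U_z$ are eigenvectors for $\lambda_2$ and $\lambda_1$. Lipschitz solutions satisfy $w_t+\lambda_2w_x=0$ and $z_t+\lambda_1z_x=0$.

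**Assumption 1.2** (Simple inflection). At the origin, $\partial_w\lambda_2=0$, $\partial_w^2\lambda_2>0$ and $\partial_w\partial_z\lambda_2\neq0$.

We orient $z$ so that $\partial_w\partial_z\lambda_2>0$, and define $H$ and $K$ by $U_{ww}=HU_w+KU_z$. The coefficient $K$ measures the curvature of the 2-rarefaction curves.

**Assumption 1.3** (Coupling). One of the following holds.

- (a) $K(0)\ne0$.
- (b) Near the origin, $K=-\chi\,\partial_w\lambda_2$ with $\chi$ smooth and positive.

For data of small total variation, (1.1) has a unique global vanishing viscosity solution [2], which we call the *admissible solution*. We show that under these assumptions there are open sets of small data for which it is not piecewise smooth.

### 1.1. Prior work and motivation

Schaeffer [14] proved that a scalar law with uniformly convex flux has piecewise smooth solutions for generic Schwartz data. Dafermos [8] proved the same for a flux with one inflection point. In that case the generic solution has finitely many shocks, some of them sonic, and finitely many weak waves, across which a derivative of some order jumps. He also observed that a weak wave striking a sonic shock generates a weak wave of the next order.

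For systems, Dafermos and Geng [9] obtained generic regularity for a special $2\times2$ Temple system. Caravenna and Spinolo [7] gave a counterexample with three equations. It builds on a pattern of Baiti and Jenssen [1], in which waves of the two outer families bounce between shocks of the middle family. Following a remark of Bressan, they asked whether Schaeffer's theorem extends to $2\times2$ systems, or to suitable classes of them. Bressan and Chen [4] also single out the $2\times2$ problem as open.

The pattern of [1, 7] needs three families. With two families, a weak, strictly compressive 2-shock sends waves only to its left, so nothing bounces between two such shocks. Bianchini and Yu [3] have an irregular $2\times2$ example, but it uses a specially built degenerate flux and particular data.

Two techniques used below come from earlier work. Shocks emerging from a nondegenerate cusp were constructed by Lebaud [13], Kong [10], and Ding and Yin [6]. We need estimates that are uniform in the data, and include a proof. Characteristic and hodograph coordinates were used to construct the flow next to a sonic shock, which is an envelope of characteristics, by Lai [11] and by Lai and Sheng [15] in two-dimensional gas dynamics.

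### 1.2. New contributions

The first contribution is a feedback loop that uses only two families. A sonic 2-shock emits 2-waves tangentially on its right. If a slower 2-shock lies ahead, these waves are partly reflected from it as 1-waves. The 1-waves return to the sonic shock and cause further emission. Assumption 1.3 gives the loop a positive gain, so the rear shock stays sonic until the collision. The wave amplitudes decay at most geometrically along the loop, while the travel times decay at least as fast as $2^{-n^2/2}$.

The second contribution is a proof that a singularity survives the whole chain of reflections. We show that each link of the chain can be inverted, so smoothness along any one link would propagate back to the first. There a derivative jumps.

The result answers the question of [7] negatively for strictly hyperbolic $2\times2$ systems, in the class where the Cauchy problem is well posed. It does not decide the case of two genuinely nonlinear fields. The infinitely many curves that we find are weak waves, and only two shocks are present before the collision.

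### 1.3. Main results

Under Assumptions 1.1–1.3 we prove three theorems.

1. **A stable cascade** (Theorem 4.2). For open sets of arbitrarily small data, the solution is singular along infinitely many disjoint 1-characteristics, all of which reach the collision time.
2. **Loss of Hölder continuity** (Theorem 4.3). The speed of the leading shock approaches its value at the collision time $T$ no faster than $\exp(-C\sqrt{|\log(T-t)|})$.
3. **Failure of generic regularity** (Theorem 4.4). Piecewise smooth solutions do not arise from a dense set of small data.

### 1.4. Applications

Case (b) of Assumption 1.3 covers one-dimensional elasticity with a hardening stress law, and the $p$-system at an inflection point with $p'''<0$. Case (a) persists under $C^3$-small changes of the flux. Thus generic regularity cannot be restored by perturbing the flux together with the data.

### 1.5. Outline

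Section 2 describes small shocks and characteristic coordinates. Section 3 constructs the two shocks and the reflections between them. Section 4 contains the main theorems and their proofs, Section 5 the applications, and Section 6 some open questions. Three auxiliary lemmas are proved in the appendix.

## 2. Geometric Theory for Shocks and Characteristics

A linear change of $(t,x)$ that preserves the time slices, together with a rescaling of $w$ and $z$, gives
$$\lambda_1(0)=-1,\qquad\lambda_2(0)=0,\qquad \partial_w\lambda_2=6(w+z)+O(w^2+z^2).$$
In case (a), replacing $(w,z)$ by $(-w,-z)$ if necessary gives $K(0)>0$.

From now on a state is written $U(\varepsilon w,\varepsilon z)$, with $|w|,|z|\le10$ and $\varepsilon$ small. We set
$$q=w+z,\qquad\tau=\varepsilon^2t,\qquad\delta=\begin{cases}\varepsilon^3&\text{in case (a)},\\ \varepsilon^4&\text{in case (b)}.\end{cases}$$
Derivatives in $w$ and $z$ refer to the scaled variables. For functions of the states, $O(\cdot)$ bounds hold in every $C^j$ norm. The notation $f\asymp g$ means that $f/g$ lies between positive constants independent of $\varepsilon$.

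### 2.1. Shocks of the second family

The indices $-$ and $+$ denote the left and right states of a shock.

**Lemma 2.1** (Shock relations). *For small $\varepsilon$, the Rankine–Hugoniot relation of the second family has the form $z_-=Z(w_-,w_+,z_+)$, with a smooth speed $s$, and the following hold.*

(i) *We have $Z=z_++(w_--w_+)^3O(\varepsilon^2)$ and*
$$\begin{aligned}s-\lambda_2^+&=\varepsilon^2(w_--w_+)\bigl(q_-+2q_++O(\varepsilon)\bigr),\\ \lambda_2^--s&=\varepsilon^2(w_--w_+)\bigl(2q_-+q_++O(\varepsilon)\bigr).\end{aligned}$$

(ii) *If $s\ge\lambda_2^+$, the shock satisfies Liu's admissibility condition.*

(iii) *On compact subsets of $\{q_-<q_+<0\}$, we have $-\partial Z/\partial w_-\asymp\delta$.*

The proof is in Appendix A.1. A shock is *sonic* if $s=\lambda_2^+$. By (i) and the implicit function theorem, a nontrivial sonic shock is described by
$$\begin{aligned}w_+&=\Phi(z_+,w_-)=-\tfrac12(w_-+3z_+)+O(\varepsilon),\\ z_-&=\Psi(z_+,w_-)=z_++O(\varepsilon^2).\end{aligned}\tag{2.1}$$

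### 2.2. Sheets

Label the 1-characteristics by $\alpha$ and the 2-characteristics by $y$. Away from shocks we then have $z=z(\alpha)$ and $w=w(y)$, and
$$x_\alpha=\lambda_2t_\alpha,\qquad x_y=\lambda_1t_y.$$
Put $G=\lambda_2-\lambda_1$. Choose functions $e_1,e_2=1+O(\varepsilon)$ of the state with
$$\partial_w\log e_1=\partial_w\lambda_2/G,\qquad\partial_z\log e_2=-\partial_z\lambda_1/G.$$
In terms of $M=e_1\tau_\alpha$ and $J=-e_2t_y$, the identity $x_{\alpha y}=x_{y\alpha}$ becomes
$$J_\alpha=k_2\,w'(y)\,M,\qquad M_y=\varepsilon^3k_1\,z'(\alpha)\,J,\tag{2.2}$$
where
$$k_2=\frac{e_2\,\partial_w\lambda_2}{\varepsilon^2e_1G}=6q+O(\varepsilon),\qquad k_1=-\frac{e_1\,\partial_z\lambda_1}{\varepsilon\,e_2G}=O(1).$$

**Definition 2.2** (Sheet). A *sheet* consists of a smooth function $w(y)$, a locally Lipschitz function $z(\alpha)$, and a locally bounded solution $(M,J)$ of (2.2), in integrated form, on a simply connected region of the $(\alpha,y)$ plane.

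On a sheet the forms
$$d\tau=\frac{M}{e_1}d\alpha-\varepsilon^2\frac{J}{e_2}dy,\qquad dx=\frac{\lambda_2M}{\varepsilon^2e_1}d\alpha-\frac{\lambda_1J}{e_2}dy\tag{2.3}$$
are closed. The resulting map to the $(\tau,x)$ plane has Jacobian $GMJ/(e_1e_2)$. Where $M$ and $J$ are bounded below by positive constants, the sheet therefore defines a local Lipschitz solution of (1.1).

### 2.3. The shock equation

Let two sheets contain curves $y=Y_\pm(\alpha)$ whose images start at the same point, and let $z_-=Z(w_-,w_+,z_+)$ along them. By (2.3), both images follow one curve, of speed $s$ and with $d\tau/d\alpha=g$, exactly when
$$M_\pm=E_\pm g,\qquad J_\pm Y_\pm'=R_\pm g\qquad\text{at }y=Y_\pm(\alpha).\tag{2.4}$$
Here $E=e_1(s-\lambda_1)/G$ and $R=e_2(s-\lambda_2)/(\varepsilon^2G)$. Lemma 2.1 gives $E_\pm=1+O(\varepsilon)$ and
$$\begin{aligned}R_+&=(w_--w_+)\bigl(q_-+2q_++O(\varepsilon)\bigr),\\ R_-&=-(w_--w_+)\bigl(2q_-+q_++O(\varepsilon)\bigr).\end{aligned}\tag{2.5}$$

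Suppose that the sheet on the right is known, with $z_+\in C^1$ and with $M_+,J_+$ continuous in $\alpha$ with values in $C^1$. Let $I$ be a compact interval of labels on the left. From the triple
$$\bigl(Y_-,Y_+,J_-(\alpha,\cdot)\bigr)\in\mathbb R^2\times C^1(I)$$
we compute, in this order:

1. $z_-$, from $Z$;
2. $g$, $Y_\pm'$ and $M_-(\alpha,Y_-)$, from (2.4);
3. $z_-'$, by the chain rule;
4. $M_-(\alpha,\cdot)$ and then $\partial_\alpha J_-$, from (2.2).

This defines an ordinary differential equation in a Banach space, which we call the *shock equation*. Its right side is continuous, and locally Lipschitz in the triple wherever $J_\pm(\alpha,Y_\pm)>0$. Given $Y_\pm$, the equation for $J_-$ is linear. A solution can therefore be continued as long as $J_\pm(\alpha,Y_\pm)$ stay bounded away from zero and the labels and states stay in range.

## 3. Sequential Reflection Between Two Shocks

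The construction uses two small parameters. First we fix $d>0$, depending only on $F$. Then we take $\varepsilon$ sufficiently small.

### 3.1. The scalar model

At $\varepsilon=0$ we may take $M=g=1$ and prescribe $w=\bar w(y)$ and $z=V(\alpha)$. The equations reduce to
$$\begin{gathered}\bar J(\alpha,y)=1+6\bar w'(y)\int_0^\alpha\bigl(\bar w(y)+V(\beta)\bigr)d\beta,\\ \bar J(\alpha,Y_\pm)Y_\pm'=R_\pm|_{\varepsilon=0}.\end{gathered}\tag{3.1}$$
While $V=0$, they describe the characteristics and shocks of $q_\tau+(q^3)_x=0$.

Let $\bar w$ be smooth and locally constant outside two transitions. It decreases strictly from $3$ to $-1$ on $[0,2]$, with $\bar w(1)=0$. It increases strictly from $-1$ to $-\frac12$ on $[\ell,\ell+1]$, where $\ell$ is chosen below.

The function $h=3\bar w^2$ decreases only on $(0,1)$ and $(\ell,\ell+1)$. On each of these intervals we require that $h''$ have exactly one zero $\bar y$, with $h'''(\bar y)>0$. On the first we also require $\bar w(\bar y)>2$. Such a profile is obtained by choosing $h$ first, equal to a multiple of $(1-y)^2$ near $y=1$.

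Consider each transition by itself, with $V=0$, so that $\bar J=1+\alpha h'$. A shock is born at the label $\bar y$ when $\alpha=-1/h'(\bar y)$. This is classical, and is also the case $\varepsilon=0$ of Lemma 3.1 below. Its states satisfy $q_->2$ and $q_->q_+\ge-1$ for the first transition, and $q_-<q_+<0$ for the second. In both cases $R_+>0>R_-$, so $Y_+$ increases and $Y_-$ decreases.

The quantities $\bar J(\alpha,Y_\pm)$ cannot tend to zero at a later time. If one did, its derivative $h'(Y_\pm)+\alpha h''(Y_\pm)Y_\pm'$ would tend to $+\infty$, which is impossible. The shape of $h'$ then gives $\bar J>0$ outside $(Y_-,Y_+)$. Moreover $|Y_\pm'|\ge c/(1+\alpha)$ for large $\alpha$, so $Y_\pm\to\pm\infty$.

Choose $\bar\alpha_0$ so large that, at time $\bar\alpha_0-1$, all four labels lie at distance at least $1$ from their transitions. Let $V$ be smooth and nonincreasing, equal to $0$ for $\alpha\le\bar\alpha_0-1$ and to $-\frac12$ for large $\alpha$, with
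$$V(\alpha)=-\tfrac13-(\alpha-\bar\alpha_0)\qquad\text{for }|\alpha-\bar\alpha_0|\le\tfrac1{10}.$$
Denote the model labels by $\bar Y_1^\pm$ and $\bar Y_2^\pm$. For $\bar\alpha_0-1\le\alpha\le\bar\alpha_0+\frac1{10}$, equation (3.1) gives
$$(\bar Y_1^+)'=4(1+3V),\qquad(\bar Y_2^-)'=-\tfrac54+\tfrac32V.\tag{3.2}$$
Thus the first shock becomes sonic at $\bar\alpha_0$. At that time the values of $q$ to the left of, between, and to the right of the shocks are
$$\tfrac83,\qquad-\tfrac43,\qquad-\tfrac56.\tag{3.3}$$

Finally, choose $\ell$ so that $\bar Y_2^-(\bar\alpha_0)-\bar Y_1^+(\bar\alpha_0)=d$. Fix $I=[-L,L]$ so that all model labels for $\alpha\le\bar\alpha_0+\frac1{10}$ lie in $[-L+2,L-2]$.

### 3.2. The open set of data

Let $\mathcal O_\varepsilon$ be the set of data $U_0(x)=U(\varepsilon w(x),\varepsilon z_r(\varepsilon^2x))$ with $w,z_r\in\mathcal S$ and
$$\begin{gathered}|w(0)-3|+\|w'-\bar w'\|_{C^2(\mathbb R)}+|z_r(0)|+\|z_r'-V'\|_{C^2(\mathbb R)}<\varepsilon,\\ \mathrm{TV}(w)+\mathrm{TV}(z_r)<10.\end{gathered}$$
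This set is open in $\mathcal S$, and its elements have total variation $O(\varepsilon)$. It is nonempty, since $\bar w$ and $V$ can be cut off slowly at infinity.

Label each 2-characteristic by its foot $y$, and each 1-characteristic by $\varepsilon^2$ times its foot. The initial line is then $\alpha=\varepsilon^2y$, and on it $M=e_1/G$ and $J=e_2/G$. Solving the linear system (2.2) with $z=z_r$ gives the smooth *right sheet* on
$$D=\{0\le\alpha-\varepsilon^2y\le\bar\alpha_0+2\}.$$

Segments of $D$ in the $\alpha$ direction have length $O(1)$, and those in the $y$ direction have length $O(\varepsilon^{-2})$. Hence
$$\sup|J|\le C(1+\sup|M|),\qquad\sup|M-1|\le C\varepsilon(1+\sup|J|).$$
It follows that $M=1+O(\varepsilon)$ on $D$, and that $J=1+O(\varepsilon)$ outside the two transitions. Differentiating (2.2) twice in $y$ gives, for $\varepsilon^2L\le\alpha\le\bar\alpha_0+\frac1{10}$,
$$|z-V|+|z'-V'|+\|M-1\|_{C^2(I)}+\|J-\bar J\|_{C^2(I)}\le C\varepsilon.\tag{3.4}$$

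### 3.3. Formation of the two shocks

**Lemma 3.1** (Birth of a shock). *Let a sheet, indexed by $+$, have the regularity of Section 2.3 and satisfy (3.4). Near either model birth point there is a unique point $(\alpha_*,y_*)$ with $J_+=\partial_yJ_+=0$. There is $\theta_1>0$, independent of $\varepsilon$, such that the shock equation has a solution on $(\alpha_*,\alpha_*+\theta_1]$ with*
$$Y_\pm\to y_*,\qquad J_-\to J_+(\alpha_*,\cdot)\qquad\text{as }\alpha\downarrow\alpha_*.$$
*Extended by the given sheet for $\alpha\le\alpha_*$, the new sheet has the same regularity and satisfies (3.4). Moreover $\pm(Y_\pm-y_*)\asymp\sqrt{\alpha-\alpha_*}$. In a fixed neighborhood of the birth point, $J_+>0$ for $y\ge Y_+$ and $J_->0$ for $y\le Y_-$.*

The proof is in Appendix A.2.

Apply the lemma to the right sheet at the second transition. This gives a shock $S_2$, with labels $Y_2^\pm$, and a *middle sheet* on its left. As $\varepsilon\to0$, any limit of these labels solves (3.1) and defines an entropy solution of the scalar law. Entropy solutions are unique, so the labels converge to the model labels on the birth interval, uniformly over $\mathcal O_\varepsilon$.

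We continue $S_2$ by the shock equation. As long as $J_\pm(\alpha,Y_2^\pm)$ are bounded below, the derivatives $(Y_2^\pm)'$ are bounded. Lemma 2.1(i) then gives $z_-'-z_+'=O(\varepsilon^2)$, and (2.2) and (2.4) preserve (3.4). The labels therefore solve (3.1) up to $O(\varepsilon)$. By Gronwall's inequality, $S_2$ exists up to $\bar\alpha_0+\frac1{10}$ and its labels converge to $\bar Y_2^\pm$.

Now apply the same argument to the middle sheet at the first transition. It gives a shock $S_1$, with labels $Y_1^\pm$, and a *left sheet*. Before a shock is born, we set both of its labels equal to the birth label. The parts of the sheets that we use are
$$y\le Y_1^-\ \text{(left)},\qquad Y_1^+\le y\le Y_2^-\ \text{(middle)},\qquad y\ge Y_2^+\ \text{(right)}.$$
On these parts $J>0$, except at the two birth points. Near those points this follows from Lemma 3.1 and the definition of $\alpha_*$. Elsewhere it follows from convergence to the model.

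By (3.2), the coefficient $R_+$ of $S_1$ is positive after birth up to a first zero $\alpha_0$, and $\alpha_0\to\bar\alpha_0$. We discard $S_1$ and the left sheet for $\alpha>\alpha_0$. Put $y_0=Y_1^+(\alpha_0)$ and $w_0=w(y_0)$, and define $\alpha_1$ by $Y_2^-(\alpha_1)=y_0$. Since $(\bar Y_2^-)'\le-\frac74$ after $\bar\alpha_0$, we have
$$0<\alpha_1-\alpha_0<d.$$
We keep $S_2$, and the part $y_0\le y\le Y_2^-$ of the middle sheet, up to $\alpha_1$.

### 3.4. The cascade

After $\alpha_0$ the shock $S_1$ emits new 2-characteristics. They form a fourth sheet, the *fan*, which we label by $y=-w$. Its domain is
$$B(\alpha)\le w\le W(\alpha).$$
Here $W$ is the value being emitted by $S_1$. For $\alpha\ge\alpha_1$, $B$ is the value being absorbed by $S_2$, and $B=w_0$ on $[\alpha_0,\alpha_1]$.

From now on $z,M,J$ without an index refer to the fan, and the indices $l$ and $r$ refer to the left and right sheets. With $\kappa=-k_2$, which is close to $8$ by (3.3), the fan satisfies
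$$J_\alpha=\kappa M,\qquad M_w=-\varepsilon^3k_1z'J.\tag{3.5}$$
On $[\alpha_0,\alpha_1]$, the functions $z$ and $M(\cdot,w_0)$ are taken from the middle sheet at $y=y_0$. After $\alpha_1$, the fan is joined to the right sheet by (2.4).

Along $S_1$, write $Y=Y_1^-$. We impose
$$\begin{gathered}W=\Phi(z,w(Y)),\qquad z_l=\Psi(z,w(Y)),\qquad J(\alpha,W)=0,\\ M(\alpha,W)=E_+g,\qquad M_l(\alpha,Y)=E_-g,\qquad J_l(\alpha,Y)Y'=R_-g.\end{gathered}\tag{3.6}$$
These conditions imply (2.4), because $R_+=0$ for a sonic shock.

Let $a=W^{-1}$. For $\alpha\ge\alpha_1$, let $\rho(\alpha)=\alpha-a(B(\alpha))$ be the age of the characteristic being absorbed.

**Proposition 3.2** (Infinitely many reflections). *The construction continues to an interval $[\alpha_0,\alpha_\infty)$ with $\alpha_\infty\le\alpha_0+2d$. There are strictly increasing sequences $\alpha_n\uparrow\alpha_\infty$ and $w_n$ with*
$$W(\alpha_n)=w_n=B(\alpha_{n+1}).$$
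*The functions $z,z_l,W,B,Y,Y_2^+$ are continuous, and are $C^1$ on each $[\alpha_n,\alpha_{n+1}]$. We have $J_l=1+O(\varepsilon)$ on $[-L,0]$, and in the fan*
$$M=1+O(\varepsilon),\qquad J\asymp\alpha-a(w),\tag{3.7}$$
$$B'\asymp1/\rho\ \ (\alpha>\alpha_1),\qquad W'\asymp-z'\asymp-z_l'\asymp1+\delta B'.\tag{3.8}$$
*With $\Delta_n=\alpha_{n+1}-\alpha_n$, $\omega_n=w_{n+1}-w_n$ and $\omega_{-1}=0$, we also have*
$$\omega_n\asymp\Delta_n+\delta\omega_{n-1},\qquad\omega_n\le C_12^{-n}d,\qquad\Delta_n\le2^{-n(n+1)/2}d.\tag{3.9}$$

*Proof.* We argue by induction on $n$. The constants in $\asymp$ do not depend on $n$ or $d$. The bounds (3.8) and (3.9) keep the states within $Cd$ of their values at $\alpha_0$. Hence $\kappa\asymp1$, $-R_-\asymp1$ on both shocks, $z_r'=-1+O(\varepsilon)$, and Lemma 2.1(iii) applies on $S_2$.

Suppose that $S_1$ is known up to $\alpha_n$, that $S_2$ is known up to $\alpha_{n+1}$, and that the fan is known for $w\le w_n$, with the stated bounds. Section 3.3 provides this for $n=0$. On $[\alpha_n,\alpha_{n+1}]$ we then know $z\in C^1$ and the continuous function $M(\cdot,w_n)$. For $n\ge1$ we have $\rho\ge\alpha-\alpha_n$ there, and for $n=0$ the derivative $z'$ is bounded. In both cases
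$$|z'(\alpha)|\,(\alpha-\alpha_n)\le C.\tag{3.10}$$

**Step 1. Continue the sonic shock to $\alpha_{n+1}$.** Take $g\in C([\alpha_n,\alpha_{n+1}])$ with $|g-1|\le\frac12$. The conditions on the left sheet in (3.6), together with (2.2), form a differential equation for $(Y,J_l)\in\mathbb R\times C^1([-L,0])$, as in Section 2.3.

On $[-L,0]$ we have $|w'|<\varepsilon$. As long as $\frac12\le J_l\le2$, it follows that
$$|Y'|\le C,\qquad|\partial_\alpha J_l|\le C\varepsilon(1+|z'|).$$
The integral of $1+|z'|$ over all steps so far is at most $Cd$. Thus $J_l=1+O(\varepsilon)$ uniformly in $n$, the label $Y$ stays in $(-L,0)$, and the solution exists on the whole interval.

Put $W=\Phi(z,w(Y))$. Since $w(Y)'=O(\varepsilon)$, (2.1) gives $|z'|\le W'\le2|z'|$. On the triangle $w_n\le w\le W(\alpha)$, solve the linear Volterra system
$$\begin{aligned}J(\alpha,w)&=\int_{a(w)}^\alpha\kappa M\,d\beta,\\ M(\alpha,w)&=M(\alpha,w_n)-\varepsilon^3z'(\alpha)\int_{w_n}^wk_1J\,dv.\end{aligned}\tag{3.11}$$
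By (3.10), $|M_w|\le C\varepsilon^3\sup|M|$. Hence $M=M(\alpha,w_n)+O(\varepsilon^3)$, and
$$\tilde g:=M(\alpha,W(\alpha))/E_+=1+O(\varepsilon).$$

The map $g\mapsto\tilde g$ is continuous in the uniform norm. Indeed, $W$ depends continuously on $g$ and has derivative bounded below, and (3.11) can be posed on a fixed rectangle by setting $J=0$ for $w>W(\alpha)$. The range of this map is equicontinuous. To see this, note that $z'$ and $M(\cdot,w_n)$ are fixed continuous functions, while $E_+$ and $\int_{w_n}^{W}k_1J\,dv$ are Lipschitz in $\alpha$, uniformly in $g$.

Schauder's theorem gives a fixed point, which solves (3.6). Set $w_{n+1}=W(\alpha_{n+1})$. Integrating (3.8) gives $\omega_n\asymp\Delta_n+\delta\omega_{n-1}$. If $C_1$ is twice the upper constant in this relation and $\delta$ is small, then $\omega_n\le C_12^{-n}d$.

**Step 2. Absorb the new characteristics in $S_2$.** By (3.11), $J(\alpha_{n+1},\cdot)$ is $C^1$ on $[w_n,w_{n+1}]$ and positive on $[w_n,w_{n+1})$. Solve the shock equation from $\alpha_{n+1}$ with this initial value and with $B=w_n$. We extend $J$ affinely past the endpoints to start the equation, and $B$ then moves into the interval.

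As long as $\frac12\le M\le2$ for $w\ge B$, we have
$$J(\alpha,w)\asymp\alpha-a(w)\le\rho(\alpha)\qquad(w\ge B).$$
The right sheet gives $g=1+O(\varepsilon)$ on $S_2$, so (2.4) yields $B'\asymp1/\rho$. Differentiating $z=Z(B,w(Y_2^+),z_r)$ gives
$$z'=-1+O(\varepsilon)+\frac{\partial Z}{\partial w_-}B'.$$
By Lemma 2.1(iii), $-z'\asymp1+\delta B'$. Therefore $|z'|J\le C$ for $w\ge B$, and (3.5) gives $M=E_-g+O(\varepsilon^3)=1+O(\varepsilon)$. This closes the assumption on $M$. The error does not accumulate with $n$, since it is measured from the right sheet.

The age $\rho$ is initially positive and satisfies $\rho\ge\alpha-\alpha_{n+1}$. So $J(\alpha,B)$ stays positive, and the solution continues until $B=w_{n+1}$. Up to that time $\rho\le\alpha-\alpha_n$, and hence
$$\omega_n\ge\int_{\alpha_{n+1}}^\alpha B'\ge\frac{\alpha-\alpha_{n+1}}{C(\alpha-\alpha_n)}.$$
Since $\omega_n$ is small, $B$ reaches $w_{n+1}$ at some $\alpha_{n+2}>\alpha_{n+1}$, and
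$$\Delta_{n+1}\le C\omega_n\Delta_n\le2^{-n-1}\Delta_n$$
if $d$ is small. This completes the induction. ∎

The derivative $z_l'$ is unbounded near $\alpha_\infty$. The next lemma shows that the corresponding 1-waves do not focus before the collision. Let $\tau_\infty$ be the limit of $\tau$ along $S_1$ as $\alpha\uparrow\alpha_\infty$.

**Lemma 3.3** (No focusing on the left). *Extend the left sheet to $y\le-L$ in $D$ by solving (2.2). On the part $y\le Y_1^-$, we have $J_l=1+O(\varepsilon)$ for $y\le0$, and $M_l=1+O(\varepsilon)$ wherever $\tau<\tau_\infty$.*

*Proof.* For $\alpha\ge\alpha_1$ put $\beta=B^{-1}(W(\alpha))$, so that $\rho(\beta)=\beta-\alpha$. On $[\alpha,\beta]$ we have $\rho\le\rho(\alpha)+\rho(\beta)$. Thus
$$Cd\ge W(\alpha)-B(\alpha)=\int_\alpha^\beta B'\ge\frac{\rho(\beta)}{C(\rho(\alpha)+\rho(\beta))}.$$
For small $d$ this gives $\rho(\beta)\le\rho(\alpha)/2$. Iterating, we obtain $\alpha_\infty-\alpha\le\rho(\alpha)$. By (3.8),
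$$|z_l'(\alpha)|\,(\alpha_\infty-\alpha)\le C\qquad(\alpha_0\le\alpha<\alpha_\infty).\tag{3.12}$$

Next, (2.2) gives
$$|M_l(\alpha,y)-M_l(\alpha,Y_1^-)|\le C\varepsilon^3|z_l'|\,|Y_1^--y|\,\sup_y|J_l|.\tag{3.13}$$
We have $|Y_1^--y|\le C\varepsilon^{-2}$ and $\int|z_l'|\le C$, and $|w'|<\varepsilon$ for $y\le0$. Gronwall's inequality therefore gives $J_l=1+O(\varepsilon)$ for $y\le0$.

For $\alpha\le\alpha_0$ the derivative $z_l'$ is bounded, so the right side of (3.13) is $O(\varepsilon)$. For $\alpha>\alpha_0$ and $\tau<\tau_\infty$, (2.3) gives $\varepsilon^2|Y_1^--y|\le C(\alpha_\infty-\alpha)$. The right side of (3.13) is then $O(\varepsilon)$ by (3.12). ∎

## 4. Main Theorems

### 4.1. Main results

Throughout this section, Assumptions 1.1–1.3 hold.

**Definition 4.1** (Piecewise smoothness). A point is *singular* for a solution $U$ if $U$ is not $C^\infty$ on any neighborhood of it. The solution is *piecewise smooth* if the singular points in each compact set lie on finitely many curves of the form $x=\gamma(t)$.

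No regularity is required of these curves, or of $U$ up to them. The generic scalar solutions of [14, 8] are piecewise smooth in this sense.

**Theorem 4.2** (A stable cascade). *For every sufficiently small $\varepsilon>0$ there is a compact set $\mathcal K_\varepsilon\subset[0,\infty)\times\mathbb R$ such that, for every $U_0\in\mathcal O_\varepsilon$, the admissible solution has the following properties.*

(i) *Two 2-shocks $S_1$ and $S_2$ form and meet at a time $T$. On $[0,T)\times\mathbb R$ the solution is continuous outside them.*

(ii) *There are times $t_n\uparrow T$ and pairwise disjoint 1-characteristics $x=\gamma_n(t)$, $t_n<t<T$, which lie in $\mathcal K_\varepsilon$ and consist of singular points.*

**Theorem 4.3** (Loss of Hölder continuity). *For $U_0\in\mathcal O_\varepsilon$, the speed $s_2(t)$ of $S_2$ satisfies*
$$s_2(t)-s_2(T-)\ge\exp\Bigl(-C\sqrt{|\log(T-t)|}\Bigr)$$
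*for $t<T$ close to $T$, with $C$ depending on the data. In particular, $S_2$ is not of class $C^{1,\nu}$ up to the collision for any $\nu>0$.*

**Theorem 4.4** (Failure of generic regularity). *For every $\eta>0$ there is a nonempty open set of data in $\mathcal S$, of total variation less than $\eta$, none of whose admissible solutions is piecewise smooth. The data for which piecewise smoothness fails are therefore not of first category.*

*Proof.* Take $\mathcal O_\varepsilon$ with $\varepsilon$ small. By Theorem 4.2, each time slice with $t_n<t<T$ contains at least $n$ singular points of $\mathcal K_\varepsilon$. A family of $m$ curves $x=\gamma(t)$ covers at most $m$ of them, and $n$ is arbitrary. The last assertion follows from Baire's theorem. ∎

### 4.2. Supporting results

The first result identifies the solution that we have constructed.

**Theorem 4.5** (Bianchini–Bressan [2], Bressan–De Lellis [5]). *For a strictly hyperbolic system, the vanishing viscosity limits form a Lipschitz semigroup on a domain $\mathcal D\subset L^1$ that contains all $L^1$ functions of sufficiently small total variation. Every $L^1$-continuous weak solution $U:[0,T']\to\mathcal D$ whose shocks satisfy Liu's condition is a trajectory of this semigroup.*

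The second result concerns smoothness on a sheet. Where $z'$ is locally bounded away from zero, we may use $z$ as the label in place of $\alpha$. With $N=M/z'=e_1\tau_z$, system (2.2) becomes
$$J_z=\mathsf aN,\qquad N_y=\mathsf bJ,\tag{4.1}$$
where $\mathsf a$ and $\mathsf b$ are smooth functions of $(z,y)$.

Call a segment $y=y_*$ *regular* if $J(z,\cdot)$ is smooth near $y_*$ for some $z$ on it. Call a segment $z=z_*$ *regular* if $N(\cdot,y)$ is smooth near $z_*$ for some $y$ on it.

**Lemma 4.6** (Transport of regularity). *Let $(N,J)$ be a bounded solution of (4.1) on one side of a bi-Lipschitz monotone arc $y=\gamma(z)$ through $(z_*,y_*)$. It extends to a solution near this point, and the following hold.*

(i) *If the segment $y=y_*$ is regular, then along all of it the map $z\mapsto J(z,\cdot)$ is continuous with values in $C^\infty$ near $y_*$.*

(ii) *If in addition $\gamma$ and $N(z,\gamma(z))$ are $C^j$, then this map is $C^{j+1}$ near $z_*$.*

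(iii) *The solution is smooth near $(z_*,y_*)$ if both segments through this point are regular. It is also smooth if the arc and the traces of $N$ and $J$ on it are smooth.*

*The same statements hold with the roles of $(z,N)$ and $(y,J)$ exchanged.*

The proof is in Appendix A.3.

### 4.3. Proof of Theorem 4.2

**Step 1. The sheets define a solution.** The shocks converge to the same point as $\alpha\uparrow\alpha_\infty$. Indeed, the 1-characteristic between them takes time at most $C\int_B^WJ\,dw$, which tends to zero. Put $T=\tau_\infty/\varepsilon^2$.

For each $\alpha\in\mathbb R$, start on the initial line and move in the direction of decreasing $y$, changing sheets at the boundaries described in Section 3. Since $J>0$ except at isolated points, $\tau$ increases strictly. By (2.4) the pieces join to form a graph $x=X(\tau,\alpha)$, and $X$ is continuous.

Each graph is defined for all $0\le\tau<\tau_\infty$. It does not leave $D$ earlier, because $\tau=\alpha-\varepsilon^2y+O(\varepsilon)$ on the left and right sheets. For $\alpha\ge\alpha_\infty$ it stays in the part $y>Y_2^+(\alpha_\infty)$ of the right sheet until $\tau_\infty$, because $M_r>0$.

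At fixed $\tau$, away from finitely many values of $\alpha$, (2.3) gives
$$\partial_\alpha X=\frac{GM}{\varepsilon^2e_1}>0,$$
where $M$ belongs to the relevant sheet. Positivity follows from (3.4), (3.7) and Lemma 3.3. Also $X-\alpha/\varepsilon^2$ is bounded. Thus $X(\tau,\cdot)$ is a homeomorphism of $\mathbb R$, and the sheets define a single-valued function $U$ on $[0,T)\times\mathbb R$.

This function is a locally Lipschitz solution off the two shocks. It has continuous one-sided traces on them that satisfy the Rankine–Hugoniot condition, so it is a weak solution. Both shocks have $R_+\ge0$, and so satisfy Liu's condition by Lemma 2.1(ii).

On each time slice the labels are monotone in $x$ within each sheet. The functions $w$ and $z$ of the sheets have total variation $O(1)$, so $\mathrm{TV}\,U(t,\cdot)=O(\varepsilon)$. Outside a compact set, $w$ and $z$ are the data transported by a bounded distance. Hence $U(t,\cdot)\in L^1$, and the equation makes $U$ Lipschitz in time with values in $L^1$.

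Theorem 4.5, applied for each $T'<T$, shows that $U$ is the admissible solution. This proves (i).

**Step 2. The chain of segments.** For $n\ge1$ consider
$$\begin{aligned}\Lambda_n&=\{\alpha=\alpha_n,\ w_{n-1}<w<w_n\}&&\text{in the fan},\\ \Gamma_n&=\{w=w_n,\ \alpha_n<\alpha<\alpha_{n+1}\}&&\text{in the fan},\\ \Lambda_n^l&=\{\alpha=\alpha_n,\ y<Y(\alpha_n)\}&&\text{in the left sheet}.\end{aligned}$$
The segments $\Lambda_n$, $\Gamma_n$ and $\Lambda_n^l$ meet on $S_1$. The segments $\Gamma_n$ and $\Lambda_{n+1}$ meet on $S_2$.

By (3.6) and (3.8), near each of these points the shock is a bi-Lipschitz monotone arc in the coordinates of (4.1). Let a dot denote $d/d\tau$ along a shock. In the fan and in the left sheet, (2.4) reads
$$N\dot z=E,\qquad J\dot y=R.\tag{4.2}$$

Every segment $y=\text{const}$ of the left sheet is regular. Indeed, $J_l(\alpha,\cdot)$ is smooth for small $\alpha$. The proof of Lemma 4.6(i) uses only bounded $y$-derivatives of the coefficients, so it applies to (2.2) and propagates this smoothness.

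**Step 3. The segment $\Lambda_1$ is not regular.** Along $S_2$ we have $z=Z(w_-,w(Y_2^+),z_r)$, and the last two arguments are $C^1$ in $\alpha$. Just before $\alpha_1$, the derivative of $w_-=w(Y_2^-)$ is $O(\varepsilon)$. Just after $\alpha_1$, the derivative of $w_-=B$ is at least $1/(Cd)$. Since $\partial Z/\partial w_-\ne0$, the derivative $z'$ jumps at $\alpha_1$.

On the other hand, $M(\alpha,B(\alpha))$ is continuous at $\alpha_1$ by (2.4). Hence the trace of $N=M/z'$ on $w=B$ jumps. Integrating the second equation of (4.1) from $w=B$ shows that $N(\cdot,w)$ has the same jump for every $w\in(w_0,w_1)$.

**Step 4. If $\Lambda_{n+1}$ is regular, then so is $\Gamma_n$.** Near their common point on $S_2$, (2.4) and (4.2) give
$$\dot z=E_-/N,\qquad\dot\alpha=E_+/M_r,\qquad\dot Y_2^+=R_+/J_r.\tag{4.3}$$
The right sheet is smooth. Since $\partial Z/\partial w_-\ne0$, the value $B$ is a smooth function of $(z,\alpha,Y_2^+)$.

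Suppose that $z,B,\alpha,Y_2^+$ are $C^j$ functions of $\tau$. We claim that $N$ is $C^j$ near the point. For $j=0$ this is Lemma 4.6(i), with the roles exchanged. For $j\ge1$, the arc is $C^j$ and the trace $J=-R_-/\dot B$ is $C^{j-1}$, so it follows from Lemma 4.6(ii).

By (4.3), the four functions are then $C^{j+1}$. By induction they are smooth. The arc and the traces of $N$ and $J$ are therefore smooth, and Lemma 4.6(iii) shows that $\Gamma_n$ is regular.

**Step 5. If $\Gamma_n$ or $\Lambda_n^l$ is regular, then so is $\Lambda_n$.** It suffices to show that $W,Y,z,z_l$ are smooth functions of $\tau$ near the common point on $S_1$. The fan then has the smooth traces $J=0$ and $N=E_+/\dot z$ on a smooth arc, and Lemma 4.6(iii) applies.

First suppose that $\Lambda_n^l$ is regular. By Step 2 and Lemma 4.6(iii), $N_l$ and $J_l$ are smooth near the point. By (2.1), $z$ and $W$ are smooth functions of $(z_l,Y)$. Thus
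$$\dot z_l=E_-/N_l,\qquad\dot Y=R_-/J_l$$
is a smooth differential equation, and the claim follows.

Now suppose that $\Gamma_n$ is regular. By Lemma 4.6(i), $J_w$ is continuous. Differentiate the identity $J=0$ along $S_1$, on either side of the point, and use $J_z\dot z=\kappa N\dot z=\kappa E_+$. This gives $J_w\dot W=-\kappa E_+$. Since $\dot W$ is locally bounded, $J_w\ne0$, and so
$$\dot W=-\kappa E_+/J_w,\qquad\dot Y=R_-/J_l.\tag{4.4}$$
Since $\partial\Phi/\partial z_+\ne0$, the values $z$ and $z_l$ are smooth functions of $(W,Y)$.

Suppose that the four functions are $C^j$. If $j\ge1$, the arcs are $C^j$ and the traces $N=E_+/\dot z$ and $N_l=E_-/\dot z_l$ are $C^{j-1}$. Lemma 4.6(ii), or part (i) when $j=0$, shows that $J_w$ and $J_l$ are $C^j$. By (4.4), the four functions are $C^{j+1}$. The claim follows by induction.

**Step 6. Conclusion.** Steps 4 and 5 show that regularity passes along the chain
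$$\Lambda_n^l\Rightarrow\Lambda_n\Rightarrow\Gamma_{n-1}\Rightarrow\Lambda_{n-1}\Rightarrow\cdots\Rightarrow\Lambda_1.$$
By Step 3, no $\Lambda_n^l$ is regular.

Let $\gamma_n$ be the image of $\Lambda_n^l$, from the time $t_n$ at which it leaves $S_1$ until $T$. Suppose that $U$ were smooth near a point of $\gamma_n$. Along the 2-characteristic through that point, $z_l$ would be a smooth function of $\tau$. Its derivative $e_1/N_l$ does not vanish, because $N_l$ is locally bounded. Then $N_l$ would be a smooth function of $z_l$, and $\Lambda_n^l$ would be regular. This contradiction shows that every point of $\gamma_n$ is singular.

The curves $\gamma_n$ are disjoint by Step 1, and $t_n\uparrow T$. They lie in the compact set $\mathcal K_\varepsilon=\{t\ge0,\ t+|x|\le C\varepsilon^{-2}\}$. This proves (ii). ∎

### 4.4. Proof of Theorem 4.3

Fix the datum, and allow constants to depend on it. By (3.9), $\omega_n\ge c\,\delta\,\omega_{n-1}$. Thus for $n\ge1$ and $\alpha\in[\alpha_n,\alpha_{n+1}]$,
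$$B(\alpha_\infty)-B(\alpha)\ge\omega_n\ge e^{-Cn},\qquad\alpha_\infty-\alpha\le C2^{-n^2/2}.$$

The right state of $S_2$ is Lipschitz in $\alpha$. By Lemma 2.1(i) and (3.3),
$$\partial s/\partial w_-=\varepsilon^2\bigl(2q_-+q_++O(\varepsilon)\bigr)\le-\varepsilon^2.$$
It follows that $s_2(t)-s_2(T-)\ge e^{-Cn}$ for large $n$, after increasing $C$.

Finally, $T-t\le C(\alpha_\infty-\alpha)$ along $S_2$. Hence $n\le C\sqrt{|\log(T-t)|}$, which gives the stated bound. ∎

## 5. Applications

### 5.1. Nonlinear elasticity

Longitudinal waves in an elastic bar satisfy
$$v_t-u_x=0,\qquad u_t-\sigma(v)_x=0.\tag{5.1}$$
Assume $\sigma'(0)>0$, $\sigma''(0)=0$ and $\sigma'''(0)>0$, as for $\sigma(v)=v+v^3$. We check the three assumptions in unscaled variables.

**Strict hyperbolicity.** The eigenvalues are $\mp c$, where $c=\sqrt{\sigma'(v)}>0$. Riemann coordinates are given by $u=z-w$ and $\int_0^vc=w+z$. For $U=(v,u)$ we have $U_w=(1/c,-1)$ and $U_z=(1/c,1)$.

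**Simple inflection.** The speed $\lambda_2=c$ depends only on $w+z$. At the origin,
$$\partial_w\lambda_2=0,\qquad\partial_w^2\lambda_2=\partial_w\partial_z\lambda_2=\frac{\sigma'''(0)}{2c^3}>0.$$

**Coupling.** Differentiating $U_w$ gives
$$U_{ww}=-\frac{\partial_w\lambda_2}{2c}(U_w+U_z).$$
So case (b) holds, with $\chi=1/(2c)$.

Theorems 4.2–4.4 therefore apply to (5.1).

### 5.2. Gases with a nonconvex pressure law

The $p$-system is (5.1) with $\sigma=-p$. The theorems apply to small perturbations of any constant state at which $p'<0$, $p''=0$ and $p'''<0$. A van der Waals isotherm slightly above the critical temperature has such a state. Indeed, $p''$ has a simple zero with $p'''<0$ at the critical point. This zero persists when the temperature is raised slightly, and then $p'<0$ along the whole isotherm.

### 5.3. An open set of fluxes

Consider
$$F(u,v)=(u^3+3u^2v,\ u^2-v).$$
Here $\lambda_1(0)=-1$ and $\lambda_2=3u^2+6uv+O(|U|^3)$. The eigenvectors can be chosen with $r_1(0)=(0,1)$ and $r_2=(1,2u)+O(|U|^2)$. Hence
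$$r_2\cdot\nabla\lambda_2=6(u+v)+O(|U|^2),\qquad K(0)=2,$$
and the assumptions hold with case (a).

By the implicit function theorem, every smooth flux that is $C^3$-close to $F$ near the origin satisfies them at some nearby state. For each such flux, generic piecewise smoothness fails among small perturbations of that state.

## 6. Conclusion and Future Work

One inflection point is compatible with generic piecewise smoothness for a scalar law, but not for a coupled pair of laws. The obstruction arises in an ordinary event, the merging of a sonic shock with a second shock, and it persists under perturbation of the data.

Several questions remain. The main one is whether generic regularity holds for small data when both fields are genuinely nonlinear, where weak shocks are never sonic. Our argument also leaves open the case $\partial_w^2\lambda_2<0$, in which a sonic 2-shock emits on its left. Finally, one may ask whether the number of shocks, as opposed to weak waves, is still generically locally finite for the systems treated here.

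## Appendix A. Proofs of auxiliary lemmas

### A.1. Proof of Lemma 2.1

We work in unscaled coordinates, with all states of size $O(\varepsilon)$, and write $[f]=f_+-f_-$. By Lax's theory [12], $Z$ and $s$ are smooth, $[z]=O(|[w]|^3)$, and $s=\lambda_2$ when $[w]=0$.

(i) The Rankine–Hugoniot condition can be written
$$\int_{w_-}^{w_+}\bigl((\lambda_2-s)U_w\bigr)(w,z_+)\,dw+\int_{z_-}^{z_+}\bigl((\lambda_1-s)U_z\bigr)(w_-,z)\,dz=0.$$
Take the $U_w$-component in the basis $U_w,U_z$ at $(w_-,z_+)$. The second integral contributes $O([z]^2)$, so
$$\int_{w_-}^{w_+}\bigl(\lambda_2(w,z_+)-s\bigr)\bigl(1+O([w])\bigr)dw=O([w]^6).$$
Since $\lambda_2(w,z_+)-\lambda_2^+=3(q^2-q_+^2)+O(\varepsilon^3)$, we obtain
$$s-\lambda_2^+=(q_--q_+)(q_-+2q_+)+O(\varepsilon^3).$$
The corresponding formula for $\lambda_2^--s$ follows. This identifies the quadratic Taylor polynomials of two smooth functions that vanish when $[w]=0$. Dividing by $[w]$ and rescaling gives (i).

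(ii) Fix the left state. By (i), $s$ is a strictly convex function of $w_+$. Differentiating the Rankine–Hugoniot condition and taking the $U_w$-component at $U_+$ shows that $[w]\,ds/dw_+$ has the sign of $\lambda_2^+-s$. If $s\ge\lambda_2^+$, convexity implies that $s$ is nonincreasing along the Hugoniot curve from $U_-$ to $U_+$. This is Liu's condition.

(iii) Write $[U]=p_1U_w+p_2U_z$ in the basis at $U_-$. Differentiating the Rankine–Hugoniot condition with $U_+$ fixed gives
$$\frac{\partial Z}{\partial w_-}=\frac{\lambda_2^--s}{\lambda_1^--s}\cdot\frac{p_2}{p_1}.\tag{A.1}$$
Here $p_1=[w](1+O(\varepsilon))$ and $p_2=O([w]^2)$. Thus (A.1) is always $O(\varepsilon^3)$, and integrating it gives $[z]=O(\varepsilon^4)$.

Consequently $p_2=p(w_+)+O(\varepsilon^4)$, where $p(w)$ is the $U_z$-component of $U(w,z_-)-U_-$. This function satisfies
$$p''=Hp'+K(1+O(\varepsilon)),\qquad p(w_-)=p'(w_-)=0.$$
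For the states in (iii), $[w]\asymp\varepsilon$ and $\lambda_2^--s\asymp\varepsilon^2$. Between $w_-$ and $w_+$ we have $K\asymp1$ in case (a) and $K\asymp\varepsilon$ in case (b). Hence $p_2\asymp\varepsilon^2$ or $p_2\asymp\varepsilon^3$, respectively. Now (A.1), which is unchanged by the scaling, gives (iii). ∎

### A.2. Proof of Lemma 3.1

Let $(\bar\alpha,\bar y)$ be the model birth point, and put
$$c_1=\tfrac12\bar\alpha\,h'''(\bar y)>0,\qquad c_2=-h'(\bar y)>0.$$
Below, $o(1)$ denotes a quantity that is uniformly small when $\varepsilon$, $\theta_1$ and the neighborhood of this point are small.

By (3.4) and (2.2), $\partial_y^2J_+=2c_1+o(1)$ and $\partial_\alpha J_+=-c_2+o(1)$. This gives the unique point $(\alpha_*,y_*)$, and shows that $J_+>0$ nearby for $\alpha<\alpha_*$. Write
$$\theta=\alpha-\alpha_*,\qquad Y_\pm=y_*\pm P_\pm\sqrt{c_2\theta/c_1}.$$
For $0<\theta_0<\theta_1$, start the shock equation at $\theta=\theta_0$ with $P_\pm=\sqrt3$ and $J_-=J_+$.

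Suppose that $P_\pm\in[\frac32,2]$ and $J_\pm(\alpha,Y_\pm)\ge c_2\theta$ up to some time. Then $|w_--w_+|\le C\sqrt\theta$ and $|Y_\pm'|\le C/\sqrt\theta$. Lemma 2.1(i) gives
$$|z_-'-z_+'|\le C\varepsilon^2\sqrt\theta.$$
By (2.4) and (2.2), the new sheet satisfies (3.4). Integrating $\partial_\alpha J_\pm=-c_2+o(1)$ gives
$$J_\pm(\alpha,y)=(c_1+o(1))(y-y_*)^2-(c_2+o(1))\theta.\tag{A.2}$$
In particular $J_\pm(\alpha,Y_\pm)=c_2\theta(P_\pm^2-1+o(1))$, which improves the assumed lower bound.

By (2.5), $R_\pm=\pm(\frac12c_2+o(1))(Y_+-Y_-)$. Thus (2.4) becomes
$$2\theta P_\pm'=\frac{P_++P_-}{P_\pm^2-1}-P_\pm+o(1).$$
On the square $[\frac32,2]^2$, the right side is at most $-\frac23+o(1)$ when $P_\pm=2$, and at least $\frac9{10}+o(1)$ when $P_\pm=\frac32$. The square is therefore invariant. The solution exists up to $\theta_1$, with bounds independent of $\theta_0$ and $\varepsilon$.

Now let $\theta_0\to0$. The functions $Y_\pm$ are equicontinuous, and $J_-$ is uniformly Lipschitz in $\alpha$ with values in $C^2(I)$. A subsequence converges in $\mathbb R^2\times C^1(I)$, locally uniformly for $\theta>0$, to a solution of the shock equation. The estimates above show that $z_-'$, $M_-$ and $J_-$ match the given sheet at $\theta=0$. The positivity assertions follow from (A.2) and $P_\pm\ge\frac32$. ∎

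### A.3. Proof of Lemma 4.6

On a small rectangle having the arc as a diagonal, the system
$$\begin{aligned}N(z,y)&=N(z,\gamma(z))+\int_{\gamma(z)}^y\mathsf bJ\,dy',\\ J(z,y)&=J(\gamma^{-1}(y),y)+\int_{\gamma^{-1}(y)}^z\mathsf aN\,dz'\end{aligned}\tag{A.3}$$
has a unique bounded solution, by contraction. It extends the given solution.

(i) Suppose that $J(z_1,\cdot)$ is smooth near $y_*$, and work on a thin rectangle along the segment. If $J$ has $i$ bounded $y$-derivatives, then $N$ has $i+1$, because $N_y=\mathsf bJ$. Then $J=J(z_1,\cdot)+\int_{z_1}^z\mathsf aN\,dz'$ also has $i+1$. By induction all $y$-derivatives are bounded, and those of $J$ are Lipschitz in $z$.

(ii) Suppose that $z\mapsto J(z,\cdot)$ is $C^i$ with values in $C^\infty$, where $i\le j$. The first equation of (A.3) shows that $z\mapsto N(z,\cdot)$ is also $C^i$. Then $J_z=\mathsf aN$ shows that $J$ is $C^{i+1}$. The induction starts from (i).

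(iii) If both segments are regular, repeat the proof of (ii) with $\gamma$ replaced by a constant. This gives smoothness of every order. The second assertion is the classical regularity of the noncharacteristic Cauchy problem for the linear hyperbolic system (4.1), combined with uniqueness for (A.3). ∎
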